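\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,indentfirst}
\usepackage[colorlinks=true,linkcolor=teal,citecolor=orange]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{division}[theorem]{}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Lex}{\mathbf{Lex}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\PEx}{\Phi\textup{-}\mathbf{Ex}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
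\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\title{The rank of bipresentability of exactness doctrines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the 2-category $\PEx$ of small $\Phi$-exact categories is $\lambda$-bipresentable. First, for an arbitrary class $\Phi$ of lex weights, we show that $\PEx$ is bicocomplete, and that it is $\lambda$-bi-accessible exactly when its $\lambda$-bifiltered bicolimits are computed in $\Cat$. Then, assuming that $\Phi$-exact completions of small categories are small, we show that this happens exactly when $\Phi$ is equivalent to a set of \emph{$\lambda$-coherent} weights on \emph{$\lambda$-presented} lex categories. For $\lambda=\omega$ it also amounts to $\Phi$-exactness being axiomatizable in first order logic, and pretopoi form the largest such doctrine. This replaces a sufficient condition of Di Liberti and Osmond by a necessary and sufficient one, at every rank. It also corrects their condition, which is met by reflexive coequalizers although that doctrine has rank $\omega_1$.
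\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section*{Introduction}

Regular, exact, coherent, extensive and adhesive categories, as well as pretopoi, are defined on one pattern. One asks for finite limits, for certain colimits, and for those compatibilities between the two that hold in a topos. Garner and Lack \cite{GL} made this precise by attaching to each class $\Phi$ of \emph{lex weights} a pseudomonad $\Phi_l$, whose algebras are the \emph{$\Phi$-exact} categories. These account for all the \emph{doctrines} in the sense of \cite{DTY}. Di Liberti and Osmond \cite{DO} developed bipresentable 2-categories with these examples in view. The present paper answers the resulting question: for which $\Phi$, and for which regular cardinals $\lambda$, is the 2-category $\PEx$ of small $\Phi$-exact categories $\lambda$-bipresentable?

The closest earlier result is the concluding theorem of \cite{DO}. There, pseudo-algebras for a bifinitary pseudomonad on a finitely bipresentable 2-category are shown to be finitely bipresentable (Theorem 6.2.3). From this, Theorem 6.4.5 derives that $\PEx$ is finitely bipresentable when the weights are indexed by free lex categories on finite categories. Remark 6.4.7 expects a failure for other classes, such as filtered colimits, but gives no proof. Accessibility of many individual doctrines, in a stricter sense, is proved by Bourke \cite{Bou} and by Gambino and Tendas \cite{GT}. Coherent categories are also treated by Kanalas \cite{Kan}, and finitary doctrines are the setting of the interpolation theorems of \cite{DY}. We know of no earlier necessary condition.

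We prove three characterizations. Call $\Phi$ \emph{locally small} when $\Phi_l$ preserves smallness. This holds for every set of weights, and it is implicit in \cite{DO}, where $\Phi_l$ is a pseudomonad on small lex categories.
\begin{itemize}
\item For \emph{any} class $\Phi$, the 2-category $\PEx$ is $\lambda$-bipresentable if and only if it is $\lambda$-bi-accessible, if and only if its $\lambda$-bifiltered bicolimits are computed in $\Cat$ (Theorem \ref{thmA}).
\item For locally small $\Phi$, this holds if and only if $\Phi_l$ preserves $\lambda$-bifiltered bicolimits, if and only if $\Phi$ is equivalent to a set of $\lambda$-coherent weights on $\lambda$-presented lex categories (Theorem \ref{thmB}).
\item For locally small $\Phi$, the 2-category $\PEx$ is finitely bipresentable if and only if $\Phi$-exact categories form an elementary class, if and only if they are closed under ultraproducts (Theorem \ref{thmC}).
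\end{itemize}

The delicate point is the first one, because the rank of a category of algebras does not usually control the rank of the monad. For instance $X\mapsto X^{\mathbb N}$ makes $\Set$ monadic over itself, through a monad which is not finitary. What rules this out here is that the generic object of the free $\Phi$-exact category on one object is projective. It is therefore a retract of an object coming from a bicompact category (Proposition \ref{retract}), and this forces the forgetful functor to preserve bifiltered bicolimits.

The last section treats examples. We recover the six doctrines of \cite[Corollary 6.4.6]{DO} and show that pretopoi form the largest finitely bipresentable locally small doctrine. We confirm the expectation about filtered colimits, in every rank. We also show that \cite[Theorem 6.4.5]{DO} is false without a coherence hypothesis (Example \ref{reflexive}). As in \cite{DO}, all weights are $\Set$-valued; we do not treat the enriched lex colimits of \cite{GL}.

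\section{Prerequisites}

Throughout, $\lambda$ is an infinite regular cardinal, \emph{$\lambda$-small} means of cardinality less than $\lambda$, \emph{small} means essentially small, and \emph{topos} means Grothendieck topos. We write $y:\cC\to\widehat{\cC}$ for the Yoneda embedding. Full subcategories of topoi are taken to be replete.

\subsection{Bifiltered bicolimits of categories}

\begin{definition}[Bipresentability, after \cite{DO}]
A small 2-category is \emph{$\lambda$-bifiltered} if:
\begin{enumerate}
\item every $\lambda$-small family of objects maps to a common object;
\item every $\lambda$-small family of parallel 1-cells becomes pairwise isomorphic after postcomposition with some 1-cell;
\item every $\lambda$-small family of parallel 2-cells is identified by whiskering on the codomain side with some 1-cell.
\end{enumerate}
An object of a 2-category is \emph{$\lambda$-bicompact} if its corepresentable preserves $\lambda$-bifiltered bicolimits. A 2-category is \emph{$\lambda$-bi-accessible} if it has these bicolimits and every object is such a bicolimit of objects from a fixed set of $\lambda$-bicompact objects. It is \emph{$\lambda$-bipresentable} if it also has all small weighted bicolimits. For $\lambda=\omega$ we say \emph{finitely}.
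\end{definition}

For $\lambda>\omega$, \cite[Remark 2.1.4]{DO} strengthens only the first condition. All three are needed to recover $\lambda$-filteredness on ordinary categories.

\begin{division}[Recognizing bifiltered bicolimits]\label{filt}
Let $(\cD_i)_{i\in I}$ be a bifiltered diagram in $\Cat$. We write $t$ for the transition functor at $t:i\to j$, and we suppress the structural isomorphisms of pseudofunctors and pseudococones. A pseudococone $q_i:\cD_i\to\cD$ is a bicolimit if and only if:
\begin{itemize}
\item[(F1)] every object of $\cD$ is isomorphic to some $q_ix$;
\item[(F2)] every arrow $q_ix\to q_ix'$ is $q_ju$ for some $t:i\to j$ and $u:tx\to tx'$;
\item[(F3)] parallel arrows of $\cD_i$ identified by $q_i$ are identified by some $t:i\to j$.
\end{itemize}
Indeed, in the construction of Dubuc and Street \cite{DS}, an arrow is represented by some $sx\to s'x'$, and two representatives are identified when they agree further along, up to invertible 2-cells of $I$. Conditions 2 and 3 above allow us to take $s=s'$ and to remove those 2-cells, so the bicolimit satisfies (F1)--(F3). Conversely, these properties make the comparison functor an equivalence.

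If $I$ is $\lambda$-bifiltered, a single stage serves for any $\lambda$-small family of instances of (F1)--(F3). Hence $\lambda$-bifiltered bicolimits commute in $\Cat$ with $\lambda$-small products, inserters and equifiers. Also, bifiltered bicolimits in the 2-category $\Lex$ of small lex categories are computed in $\Cat$; see \cite{DS} or \cite[Lemma 6.3.2]{DO}.
\end{division}

\begin{division}[$\lambda$-presented lex categories]\label{sketch}
A lex category is \emph{$\lambda$-presented} if it is generated by a finite limit sketch with fewer than $\lambda$ objects, arrows, equations and cones. Lex functors out of it are then the models of the sketch, so it is $\lambda$-bicompact in $\Lex$ by \ref{filt}.

Every small lex category $\cC$ has an underlying sketch, made of all its objects, arrows, equations and finite limit cones. The $\lambda$-small subsketches $S$ form a $\lambda$-directed poset. They generate $\lambda$-presented categories $\cC_S$, and the functors $q_S:\cC_S\to\cC$ form a bicolimit in $\Lex$. Indeed, a model of the whole sketch is a compatible family of models of the $S$. A family compatible up to coherent isomorphism is made strictly compatible by taking the value at each object $c$ from the subsketch $\{c\}$.
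\end{division}

\subsection{$\Phi$-exact categories}

A \emph{class of lex weights} is a class $\Phi$ of presheaves $\varphi\in\widehat{\cK}$, on varying small lex categories $\cK$. A \emph{$\Phi$-colimit} is a weighted colimit $\varphi\star G$ with $\varphi\in\Phi$ and $G$ a lex functor on $\cK$.

\begin{definition}[$\Phi$-exactness]
A full subcategory of a topos is \emph{$\Phi$-closed} if it is closed under finite limits and $\Phi$-colimits. A small category is \emph{$\Phi$-exact} if it is equivalent to a $\Phi$-closed subcategory of a topos. A functor is \emph{$\Phi$-exact} if it preserves finite limits and $\Phi$-colimits. Small $\Phi$-exact categories, $\Phi$-exact functors and all natural transformations form the 2-category $\PEx$, with forgetful 2-functor $U:\PEx\to\Cat$.

For $\cC$ small and lex, $\Phi_l\cC$ is the $\Phi$-closure of the representables in $\widehat{\cC}$. The class $\Phi$ is \emph{locally small} if every $\Phi_l\cC$ is small. Two classes $\Phi,\Psi$ are \emph{equivalent} if $\Phi_l\cC=\Psi_l\cC$ for all $\cC$.
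\end{definition}

By \cite[Section 3 and Theorem 4.1]{GL}, $\PEx$ consists of the small pseudo-algebras for $\Phi_l$ and their pseudomorphisms, so it is the 2-category studied in \cite{DO}. We only use the description above. Any set of weights is locally small: the closure is reached in $\kappa$ steps, for $\kappa$ regular and larger than all the indexing categories.

\begin{division}[Elementary properties]
The following are immediate from the definitions.
\begin{itemize}
\item[(E1)] Small products of $\Phi$-exact categories are $\Phi$-exact, with pointwise structure.
\item[(E2)] The preimage of a $\Phi$-closed subcategory under an inverse image functor is $\Phi$-closed.
\item[(E3)] A conservative $\Phi$-exact functor reflects $\Phi$-colimits.
\item[(E4)] A natural transformation between $\Phi$-exact functors which is invertible on some objects is invertible on their $\Phi$-closure.
\end{itemize}
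We also use Diaconescu's theorem \cite{Joh}. For a lex functor $G:\cC\to\cE$ into a topos, $G_!=(-)\star G:\widehat{\cC}\to\cE$ is an inverse image functor. It factors through $\Sh(\cC,J)$ exactly when $G$ sends $J$-covers to epimorphic families.
\end{division}

\begin{lemma}[Saturation, see \cite{GL}]\label{saturation}
Let $\psi\in\Phi_l\cC$. Then $\Phi$-closed subcategories are closed under the colimits $\psi\star G$ with $G$ lex, and $\Phi$-exact functors preserve them. Hence equivalent classes define the same 2-category $\PEx$. Moreover, two classes are equivalent as soon as each weight of either lies in a completion for the other.
\end{lemma}

\begin{proof}
Let $G:\cC\to\cD\subseteq\cE$ be lex, with $\cD$ a $\Phi$-closed subcategory. By (E2), $G_!$ maps $\Phi_l\cC$ into $\cD$. If $H$ is $\Phi$-exact on $\cD$, the comparison $\psi\star HG\to H(\psi\star G)$ is a transformation between $\Phi$-exact functors of $\psi$. It is invertible on representables, hence everywhere by (E4). The other claims follow, since each $\varphi\in\Phi$ lies in $\Phi_l\cK$ as $\varphi\star y$.
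\end{proof}

\subsection{Postulated colimits and coherent weights}

We recall Kock's postulated colimits \cite{Koc} in the form we need. Their use to characterize $\Phi$-exactness is due to \cite[Section 6]{GL}.

\begin{division}[Postulated cocones]
A \emph{gluing datum} in a lex category consists of objects $(k_a)_{a\in A}$ and, for $a,b\in A$, a family of spans $k_a\leftarrow k_r\to k_b$ indexed by $r\in R_{ab}$. A cocone $(g_a:k_a\to d)$ on this diagram has the \emph{test families}
\[
(k_a\to d)_{a\in A}\qquad\text{and}\qquad (k_r\to k_a\times_d k_b)_{r\in R_{ab}}\quad(a,b\in A).
\]
In a topos, the cocone is \emph{postulated} if these families are epimorphic. In a small lex category, it is \emph{postulated} if they are \emph{canonical covers}, that is, if all their pullbacks are effective-epimorphic families.
\end{division}

\begin{definition}[Coherent weights]
A \emph{presentation} of $\varphi\in\widehat{\cK}$ is a gluing datum in $\cK$ with a postulated cocone of vertex $\varphi$ in $\widehat{\cK}$. Every presheaf has one. We call $\varphi$ \emph{$\lambda$-coherent} if it has one with $A$ and all $R_{ab}$ $\lambda$-small, and \emph{coherent} when $\lambda=\omega$. We call $\varphi$ \emph{$\lambda$-generated} if it is covered by fewer than $\lambda$ representables.
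\end{definition}

\begin{lemma}\label{postulated}
\begin{enumerate}
\item A postulated cocone, in a topos or in a small lex category, is a colimit. In particular, given a presentation of $\varphi$, the colimit $\varphi\star G$ is the colimit of the image of the gluing datum under $G$.
\item Fix a presentation of each $\varphi\in\Phi$. A small lex category $\cD$ is $\Phi$-exact if and only if the image of each of these gluing data, under each lex functor into $\cD$, admits a postulated cocone. In that case the colimit cocones on these images are postulated.
\end{enumerate}
\end{lemma}

\begin{proof}
In a topos, the map $\coprod k_a\to d$ is an epimorphism whose kernel pair is covered by $\coprod k_r$. It is therefore the coequalizer of $\coprod k_r\rightrightarrows\coprod k_a$.

A small lex category $\cD$ has a full lex embedding into its sheaves for the canonical topology, and this embedding preserves postulated cocones. So such cocones are colimits both in that topos and in $\cD$. This proves (1) and the ``if'' part of (2).

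Conversely, let $\cD\subseteq\cE$ be $\Phi$-closed. The colimit cocone is the image under $G_!$ of the presentation of $\varphi$, so its test families are epimorphic in $\cE$. They are then stably effective-epimorphic in $\cE$, and so also in the full lex subcategory $\cD$.
\end{proof}

\section{Bi-accessibility of 2-categories of $\Phi$-exact categories}

In this section $\Phi$ is an arbitrary class of lex weights. We first construct bicolimits in $\PEx$, then study the free object on one generator, and finally compare bifiltered bicolimits with those of $\Cat$.

\subsection{Presentations and bicolimits}

Our construction follows the relative completions of \cite[Section 7]{GL}. The additional point is that a suitable choice of topology keeps the result small, however large $\Phi$ is.

\begin{lemma}[Hull of a lex functor]\label{hull}
Let $G:\cC\to\cD$ be lex, with $\cC$ small and $\cD$ a small $\Phi$-closed subcategory of a topos $\cE$. Let $J_G$ be the topology of sieves which $G$ sends to epimorphic families of $\cE$. Let $\cH_G$ be the $\Phi$-closure of the sheafified representables in $\Sh(\cC,J_G)$. Then $\cH_G$ is small, and $G$ extends to a conservative $\Phi$-exact functor $G^*:\cH_G\to\cD$.
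\end{lemma}

\begin{proof}
The inverse image functor $G^*:\Sh(\cC,J_G)\to\cE$ is the surjective part of the surjection--inclusion factorization of $\cE\to\widehat{\cC}$. It is therefore conservative and comonadic \cite[A4.2]{Joh}. By (E2) it maps $\cH_G$ into $\cD$. An object of $\cH_G$ is thus determined up to isomorphism by an object $d\in\cD$ and a coalgebra structure $d\to G^*G_*d$. There is only a set of these up to isomorphism.
\end{proof}

Let $\cC$ be a small lex category, and let $\Sigma$ be a class of cocones in $\cC$, each weighted by some $\varphi\in\Phi$ and lying under a lex functor. A \emph{model} of $(\cC,\Sigma)$ in a small $\Phi$-exact category is a lex functor sending these cocones to colimits.

\begin{proposition}[Universal models]\label{universal}
Let $J$ be the intersection of the topologies $J_G$, over all models $G:\cC\to\cD$ and all embeddings of $\cD$ as a $\Phi$-closed subcategory of a topos. Let $\cH$ be the $\Phi$-closure of the sheafified representables in $\Sh(\cC,J)$. Then $\cH$ is small and $\eta:\cC\to\cH$ is a model. For every $\cD$ in $\PEx$, restriction along $\eta$ is an equivalence from $\PEx[\cH,\cD]$ to the category of models in $\cD$.
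\end{proposition}

\begin{proof}
The topologies on $\cC$ form a set, so a set of models realizes all the $J_G$. By (E1) their product $G_0$ is a model, and $J_{G_0}=J$. Thus $\cH=\cH_{G_0}$ is small by Lemma \ref{hull}, and $\eta$ is a model by (E3).

Any model $G:\cC\to\cD\subseteq\cE$ satisfies $J\subseteq J_G$. So it extends to an inverse image functor $G^*$ on $\Sh(\cC,J)$, which maps $\cH$ into $\cD$ by (E2). This gives essential surjectivity.

Now let $H:\cH\to\cD$ be $\Phi$-exact, so that $G=H\eta$ is a model. For $P\in\cH$, the object $G^*P$ is the colimit of the $Gc$ over all $x:\eta c\to P$. The arrows $H(x)$ thus induce a natural map $G^*P\to HP$. It is invertible when $P=\eta c$, hence always, by (E4). So $H$ is the pointwise left Kan extension of $H\eta$ along $\eta$, and restriction is fully faithful.
\end{proof}

\begin{corollary}\label{bicocomplete}
The 2-category $\PEx$ has all small weighted bicolimits, and $\PEx\to\Lex$ has a left biadjoint $T$. If $\Phi$ is locally small, then $T=\Phi_l$.
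\end{corollary}

\begin{proof}
The left biadjoint is the case $\Sigma=\emptyset$. If $\Phi_l\cC$ is small, then $y:\cC\to\Phi_l\cC\subseteq\widehat{\cC}$ is a model, so $J$ is trivial.

Given a weighted diagram in $\PEx$, let $\cC$ be its bicolimit in $\Lex$, which exists by \cite[Theorem 5.8]{BKP}. Let $\Sigma$ consist of the images of all $\Phi$-colimit cocones under the legs. Models of $(\cC,\Sigma)$ are exactly the weighted pseudococones with $\Phi$-exact legs.
\end{proof}

\subsection{The generic object}

Let $\cC_1=\mathbf{FinSet}^{\op}$ be the free lex category on one object $X$, and put $\cF=T\cC_1\subseteq\Sh(\cC_1,J)$. We also write $X$ for its image in $\cF$. Evaluation at $X$ is an equivalence $\PEx[\cF,\cD]\simeq\cD$, so $\cF$ represents $U$.

\begin{lemma}\label{projective}
Unless $\Sh(\cC_1,J)$ is the degenerate topos, every epimorphic family with codomain $X$ in it has a split member.
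\end{lemma}

\begin{proof}
The arrows of $\cC_1$ into $X$ whose image factors through a member of the family form a $J$-covering sieve. Every object $X^n$ receives an arrow from $X$, and the only endomorphism of $X$ is the identity. So this sieve either contains the identity, as desired, or is empty.

The model $X\mapsto 1$ in $\cF$ sends $J$-covers to epimorphic families of $\Sh(\cC_1,J)$, by the definition of $J$. If the empty sieve covers $X$, then $1$ is initial in that topos.
\end{proof}

\begin{proposition}\label{retract}
If $p_i:\cB_i\to\cF$ is a bifiltered bicolimit in $\PEx$, then $X$ is a retract of $p_iY$ for some $i$ and some $Y\in\cB_i$.
\end{proposition}

\begin{proof}
We may assume that $\Sh(\cC_1,J)$ is not degenerate. Let $q_i:\cB_i\to\cL$ be the bicolimit in $\Lex$, and let $p:\cL\to\cF$ be the comparison. Lemma \ref{hull} factors $p$ as $p^*\eta$, with $\eta:\cL\to\cH_p$ and $p^*:\cH_p\to\cF$ conservative and $\Phi$-exact.

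Since $p^*\eta q_i\cong p_i$, each $\eta q_i$ is $\Phi$-exact by (E3). These functors induce $s:\cF\to\cH_p$ with $p^*s\cong 1$. The sheaf $sX$ is covered in $\Sh(\cL,J_p)$ by sheafified representables, and by (F1) these have the form $\eta q_iY$. Applying $p^*$ gives an epimorphic family of arrows $p_iY\to X$ in $\Sh(\cC_1,J)$. One of them splits by Lemma \ref{projective}.
\end{proof}

\subsection{A criterion for bipresentability}

\begin{theorem}[Bi-accessibility is detected in $\Cat$]\label{thmA}
For any class $\Phi$ of lex weights, the following are equivalent:
\begin{enumerate}
\item $\PEx$ is $\lambda$-bipresentable;
\item $\PEx$ is $\lambda$-bi-accessible;
\item $U:\PEx\to\Cat$ preserves $\lambda$-bifiltered bicolimits.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is trivial.

$(2)\Rightarrow(3)$. By Proposition \ref{retract} there are a $\lambda$-bicompact $\cB$, a $\Phi$-exact $p:\cB\to\cF$, an object $Y\in\cB$, and arrows $\sigma:X\to pY$ and $\rho:pY\to X$ with $\rho\sigma=1$. For an object $d$ of a $\Phi$-exact category $\cD$, let $\hat d:\cF\to\cD$ classify $d$, and put $d^\sharp=\hat d p$. This defines a functor $(-)^\sharp:\cD\to\PEx[\cB,\cD]$, pseudonatural in $\cD$. The images of $\sigma$ and $\rho$ under $\hat d$ form a retraction
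\[
d\xrightarrow{\ \sigma_d\ }d^\sharp(Y)\xrightarrow{\ \rho_d\ }d,
\]
which is natural in $d$ and preserved by $\Phi$-exact functors. In particular,
\begin{equation}\label{recover}
u=\rho_{d'}\circ u^\sharp_Y\circ\sigma_d\qquad\text{for every }u:d\to d'.
\end{equation}

Let $q_i:\cD_i\to\cD$ be a $\lambda$-bifiltered bicolimit in $\PEx$. Its image under $\PEx[\cB,-]$ satisfies (F1)--(F3). We transfer these properties to the underlying categories.

Suppose that $q_iu=q_iv$ for parallel arrows $u,v$ of $\cD_i$. Then $q_iu^\sharp=q_iv^\sharp$, so $tu^\sharp=tv^\sharp$ for some $t$. By \eqref{recover}, $tu=tv$. This is (F3).

Given $w:q_id\to q_id'$, we have $w^\sharp=q_j\alpha$ for some $t:i\to j$ and $\alpha:td^\sharp\Rightarrow td'^\sharp$. By \eqref{recover}, $w=q_j(\rho_{td'}\circ\alpha_Y\circ\sigma_{td})$. This is (F2).

Hence the comparison $\cL\to\cD$ from the bicolimit in $\Cat$ is fully faithful. For $d\in\cD$ we have $d^\sharp\cong q_iG$ for some $G:\cB\to\cD_i$, so $d$ is a retract of $q_iGY$. Idempotents split in the lex category $\cL$, so the comparison is essentially surjective.

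$(3)\Rightarrow(1)$. Bicolimits exist by Corollary \ref{bicocomplete}. For generation we adapt the usual strong generator argument, see \cite[1.11]{AR} and \cite[Theorem 3.4.3]{DO}. By (3), $\cF$ is $\lambda$-bicompact. Let $\cG$ be its closure under $\lambda$-small bicoproducts, bicoinserters and bicoequifiers. It is small, and it consists of $\lambda$-bicompact objects by \ref{filt}. It is also closed under inserting an invertible 2-cell, which takes two bicoinserters and two bicoequifiers.

Fix $\cD$ in $\PEx$. The pseudoslice $\cG\downarrow\cD$ has as objects the $G:\cB\to\cD$ with $\cB\in\cG$. Its 1-cells $G\to G'$ are pairs $(H,\gamma:G'H\cong G)$, and its 2-cells are the $\alpha:H\Rightarrow H'$ with $\gamma'\circ G'\alpha=\gamma$. It is $\lambda$-bifiltered:
\begin{itemize}
\item a $\lambda$-small family of objects maps to its bicoproduct;
\item given parallel 1-cells $(H_a,\gamma_a)$ with a chosen member $(H_0,\gamma_0)$, insert an isomorphism between the two functors $\coprod_a\cB\rightrightarrows\cB'$ given by $(H_a)_a$ and $(H_0)_a$, and extend $G'$ by means of the $\gamma_0^{-1}\gamma_a$;
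\item parallel 2-cells have the same whiskering with $G'$, so $G'$ extends to their joint bicoequifier, formed in the same way.
\end{itemize}

The canonical pseudococone with vertex $\cD$ satisfies (F1), by means of the functors $\hat d$. For (F2), view $x,x'\in\cB$ as functors $\cF\rightrightarrows\cB$; an arrow $Gx\to Gx'$ then extends $G$ to their bicoinserter. For (F3), use a bicoequifier likewise. So the pseudococone is a bicolimit in $\Cat$. By (3), the comparison from the bicolimit in $\PEx$ to $\cD$ is an equivalence.
\end{proof}

Condition (3) persists when $\lambda$ grows. We call the least $\lambda$ satisfying it, if there is one, the \emph{rank} of $\Phi$.

\section{Reading the rank on the weights}

We now express the rank in terms of $\Phi$. Two things have to be bounded: the presentations of the indexing categories, and those of the weights.

\subsection{Sufficiency}

\begin{proposition}\label{sufficient}
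If $\Phi$ consists of $\lambda$-coherent weights on $\lambda$-presented lex categories, then $U$ preserves $\lambda$-bifiltered bicolimits.
\end{proposition}

\begin{proof}
Let $(\cD_i)$ be a $\lambda$-bifiltered diagram in $\PEx$, with bicolimit $q_i:\cD_i\to\cD$ in $\Lex$.

We first claim the following. If a $\lambda$-small family $(d_a\to d)$ of $\cD_i$ is sent to a canonical cover by every $t:i\to j$, then it is sent to a canonical cover by $q_i$. Indeed, take an arrow $e\to q_id$ and a compatible family of arrows $e\times_{q_id}q_id_a\to z$. These involve fewer than $\lambda$ objects, arrows and equations, so they come from a compatible family in some $\cD_j$. That family has an amalgamation, which gives one in $\cD$. Any two amalgamations in $\cD$ come from two amalgamations at a later stage, where they agree. This proves the claim.

Now fix a $\lambda$-small presentation of $\varphi\in\Phi$, and let $G:\cK\to\cD$ be lex. By \ref{sketch}, $G\cong q_iG_i$ with $G_i$ lex. Let $g$ be a colimit cocone for $\varphi\star G_i$. Every $tg$ is a colimit cocone, hence is postulated by Lemma \ref{postulated}. By the claim, $q_ig$ is postulated.

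Lemma \ref{postulated} now shows that $\cD$ is $\Phi$-exact. Since the argument applies to any lex $G_i$, each $q_i$ is $\Phi$-exact. Every $\Phi$-colimit cocone of $\cD$ is isomorphic to some $q_ig$, so a lex functor $H$ on $\cD$ is $\Phi$-exact if and only if all the $Hq_i$ are. Hence $\cD$ is the bicolimit in $\PEx$.
\end{proof}

\subsection{Necessity}

The next lemma uses a reduced power to detect compactness. This is in the spirit of Makkai's use of ultraproducts to recognize coherent objects \cite{Mak}.

\begin{lemma}\label{coherence}
Let $\Phi$ be locally small, and suppose that $\Phi_l:\Lex\to\Lex$ preserves $\lambda$-bifiltered bicolimits. Then every $\psi\in\Phi_l\cC$ is $\lambda$-coherent.
\end{lemma}

\begin{proof}
It suffices to prove that every such $\psi$ is $\lambda$-generated, because the pullbacks $yk_a\times_\psi yk_b$ also lie in $\Phi_l\cC$.

Let $P$ be the $\lambda$-directed poset of $\lambda$-generated subpresheaves of $\psi$. Let $\chi_s:\psi\to\Omega$ classify $s\in P$. Choose a small full subcategory $\cC'\subseteq\widehat{\cC}$ which is closed under finite limits and contains $\Omega$ and the representables. The categories $\cL_t=\prod_{s\supseteq t}\cC'$, for $t\in P$, form a $\lambda$-directed diagram in $\Lex$ under the projections. Let $\cL$ be its bicolimit.

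Let $G_t:\cC\to\cL_t$ be the lex functor $c\mapsto(yc)_s$. There are two $\psi$-weighted cocones under $G_t$ with vertex $(\Omega)_s$. Their components at $x:yc\to\psi$ are $(\chi_sx)_s$ and the constant family $\top$. They correspond to two arrows
\[
\psi\star yG_t\ \rightrightarrows\ y\big((\Omega)_s\big)\qquad\text{in }\Phi_l\cL_t,
\]
compatibly with the transition functors.

Each $x$ belongs to some $t$, and then its two components agree in $\cL_t$. So the two cocones agree in $\cL$, and the two arrows agree in $\Phi_l\cL$. By hypothesis and (F3), the arrows agree in some $\Phi_l\cL_t$. The cocones then agree in $\cL_t$. At the coordinate $s=t$ this says that $\chi_tx=\top$ for all $x$, that is, $\psi=t$.
\end{proof}

\begin{theorem}[The rank of a doctrine]\label{thmB}
For a locally small class $\Phi$, the following are equivalent:
\begin{enumerate}
\item $\PEx$ is $\lambda$-bipresentable;
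\item $\Phi_l:\Lex\to\Lex$ preserves $\lambda$-bifiltered bicolimits;
\item $\Phi$ is equivalent to a set of $\lambda$-coherent weights on $\lambda$-presented lex categories.
\end{enumerate}
In that case every object of every $\Phi_l\cC$ is $\lambda$-coherent.
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The pseudofunctor $\Phi_l$ is the left biadjoint $T$ followed by $\PEx\to\Lex$. The latter preserves $\lambda$-bifiltered bicolimits by Theorem \ref{thmA}.

$(2)\Rightarrow(3)$. Let $\Psi$ consist of the objects of the categories $\Phi_l\cK$ with $\cK$ $\lambda$-presented. Up to equivalence this is a set. Its members are $\lambda$-coherent by Lemma \ref{coherence}, which also gives the last assertion. Let $\varphi\in\Phi$ be a weight on $\cC$. By (2) and \ref{sketch}, $\Phi_l\cC$ is the bicolimit of the $\Phi_l\cC_S$. So $\varphi\cong\psi\star yq_S$ for some $\psi\in\Phi_l\cC_S$, and $\varphi\in\Psi_l\cC$. By Lemma \ref{saturation}, $\Phi$ and $\Psi$ are equivalent.

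$(3)\Rightarrow(1)$. Combine Lemma \ref{saturation}, Proposition \ref{sufficient} and Theorem \ref{thmA}.
\end{proof}

\begin{corollary}
A locally small class has a rank if and only if it is equivalent to a set of weights.
\end{corollary}

\begin{proof}
A set of weights satisfies condition (3) for all large enough $\lambda$.
\end{proof}

\begin{remark}
Local smallness cannot be dropped from Theorem \ref{thmB}. Let $\Phi$ be the class for all small coproducts. In a nondegenerate topos, the copowers of $1$ fall into a proper class of isomorphism types. So the only small $\Phi$-exact category is the trivial one, and $\PEx$ is finitely bipresentable although $\Phi$ is not equivalent to any set.
\end{remark}

\section{First order doctrines}

Here we show that, for $\lambda=\omega$, bipresentability can be read on the bare class of $\Phi$-exact categories, with no reference to functors. We regard categories as structures for the usual first order language of objects and arrows. In this section $\Phi$ is locally small.

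\subsection{Ultraproducts of $\Phi$-exact categories}

\begin{lemma}\label{ultracoherent}
If $\Phi$-exact categories are closed under ultrapowers, then every $\psi\in\Phi_l\cC$ is coherent.
\end{lemma}

\begin{proof}
As before, it suffices to show that $\psi$ is finitely generated. Suppose that it is not. Choose a small full subcategory $\cC'\subseteq\widehat{\cC}$ which is closed under finite limits and contains the representables, $\psi$, and the finitely generated subpresheaves of $\psi$. We view $\cC'$ as a full lex subcategory of $\cA=\Phi_l\cC'$.

Let $\kappa$ be an infinite cardinal bounding the number of elements of $\psi$. By \cite[Theorems 6.1.4 and 6.1.8]{CK}, $\cA$ has a $\kappa^+$-saturated ultrapower $\cD$. The diagonal $\Delta:\cA\to\cD$ is elementary, hence lex, and $\cD$ is $\Phi$-exact. By Lemma \ref{saturation}, the $\psi$-weighted colimit $B$ of the lex functor $\cC\to\cC'\to\cA\to\cD$ exists. Call its legs $b_x$, for $x:yc\to\psi$. There is $\pi:B\to\Delta\psi$ with $\pi b_x=\Delta x$.

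Consider the type in a variable $m$ which says that $m$ is a non-invertible monomorphism into $B$ and that each $b_x$ factors through $m$. It is finitely satisfiable. Indeed, finitely many $x$ lie in a finitely generated $s\subsetneq\psi$, and we take for $m$ the pullback of $\Delta s\to\Delta\psi$ along $\pi$. If this $m$ were invertible, every $\Delta x$ would factor through $\Delta s$, and $s=\psi$ by elementarity.

So the type is realized in $\cD$. This is absurd, since a monomorphism through which a colimit cocone factors is invertible.
\end{proof}

A canonical cover in $\Phi_l\cC$ need not be epimorphic in $\widehat{\cC}$. We get around this by passing to a category of arrows.

\begin{division}[An auxiliary category]
Suppose that the weights of $\Phi$ are coherent. Let $\cA(\cC)$ be the closure of $\Phi_l\cC\cup\{\Omega\}$ under finite limits and finite colimits in $\widehat{\cC}$. Let $\cD(\cC)$ be the full subcategory of the arrow topos $\widehat{\cC}^{\,\to}$ on the arrows $\beta:B\to P$ with $B\in\Phi_l\cC$ and $P\in\cA(\cC)$. It is small. It is $\Phi$-closed, because each $\varphi\star G$ is a finite colimit of values of $G$. Sending $c$ to the identity of $yc$ defines a lex functor $\cC\to\cD(\cC)$.
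\end{division}

\begin{lemma}\label{arrows}
If $\big((B_n\to P_n)\to(B\to P)\big)_n$ is a canonical cover in $\cD(\cC)$, then $(P_n\to P)_n$ is epimorphic in $\widehat{\cC}$.
\end{lemma}

\begin{proof}
Let $\chi:P\to\Omega$ classify the union of the images of the $P_n$. The object $(\beta,\top):B\to P\times\Omega$ projects to $\beta:B\to P$. Pulling the cover back along this projection gives a jointly epimorphic family in $\cD(\cC)$, with domains $B_n\to P_n\times\Omega$.

The maps $P\times\Omega\to\Omega$ given by $(p,w)\mapsto w$ and $(p,w)\mapsto(\chi(p)\Rightarrow w)$ both define arrows from $(\beta,\top)$ to the object $\top:1\to\Omega$. They agree on each $P_n\times\Omega$, so they are equal. Taking $w=\chi(p)$ gives $\chi=\top$.
\end{proof}

\begin{lemma}\label{descent}
Suppose that $\Phi$-exact categories are closed under ultraproducts, and let $\varphi\in\Phi$ be a weight on $\cC$. Then $\varphi\cong\psi\star yq_S$ for some finite subsketch $S$ of $\cC$ and some $\psi\in\Phi_l\cC_S$.
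\end{lemma}

\begin{proof}
By Lemma \ref{ultracoherent} all weights are coherent. Fix a finite presentation of $\varphi$, and let $S$ range over the finite subsketches containing its gluing datum. Let $\psi_S$ be the colimit of this datum in $\widehat{\cC_S}$. Then $\psi_S\star yq_S\cong\varphi$, so it suffices to find $S$ with $\psi_S\in\Phi_l\cC_S$.

Choose an ultrafilter on the directed set of the $S$ containing all principal upper sets. The ultraproduct $\cD$ of the categories $\cD(\cC_S)$ is $\Phi$-exact. Each object, arrow, equation and cone of the sketch of $\cC$ lies in almost every $S$. So, by \L o\'s's theorem, the functors $\cC_S\to\cD(\cC_S)$ induce a lex functor $\cC\to\cD$.

By Lemma \ref{postulated}, the image of the gluing datum in $\cD$ has a postulated cocone. The existence of such a cocone on a finite datum is a first order property. Hence the datum has a postulated cocone in some $\cD(\cC_S)$, say with vertex $\beta:B\to P$.

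By Lemma \ref{arrows}, the codomain components form a postulated cocone in $\widehat{\cC_S}$ with vertex $P$. So $P\cong\psi_S$. The domain components form a cocone on the same diagram with vertex $B$, and this induces $\gamma:P\to B$ with $\beta\gamma=1$. Thus $\psi_S$ is the equalizer of $\gamma\beta$ and $1_B$, and it lies in $\Phi_l\cC_S$.
\end{proof}

\subsection{Finite bipresentability as axiomatizability}

\begin{theorem}\label{thmC}
For a locally small class $\Phi$, the following are equivalent:
\begin{enumerate}
\item $\PEx$ is finitely bipresentable;
\item the $\Phi$-exact categories are the models of a first order theory;
\item the $\Phi$-exact categories are closed under ultraproducts.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. By Theorem \ref{thmB} we may assume that the weights are coherent and that their domains $\cK$ are finitely presented. Having finite limits is first order, and so is being a canonical cover for a finite family. A lex functor on $\cK$ is a model of a finite sketch. Up to isomorphism, a finite gluing datum in $\cK$ is built from that sketch in finitely many steps, by forming finite limits, composites and induced arrows. Hence, for each weight, the condition in Lemma \ref{postulated}(2) is a first order sentence.

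$(2)\Rightarrow(3)$ is \L o\'s's theorem.

$(3)\Rightarrow(1)$. By Lemma \ref{saturation}, $\Phi$ is equivalent to the class of the weights $\psi$ given by Lemma \ref{descent}. They are coherent by Lemma \ref{ultracoherent}, and their domains are finitely presented. Apply Theorem \ref{thmB}.
\end{proof}

\section{Examples}

We take from \cite[Section 5]{GL} the weights defining the usual doctrines.

\subsection{$\mathbf{Reg}$, $\mathbf{Ex}$, $\mathbf{Coh}$, $\mathbf{Ext}$, $\mathbf{Adh}$, $\mathbf{Pretop}$}

These six doctrines are generated by the empty presheaf and the weights below. Each weight lives on the finitely presented lex category generated by the data on the left. The last column lists objects whose representables cover the pullbacks of the generators over the weight.
\begin{center}
\begin{tabular}{l|l|l|l}
data & weight & generators & relations\\ \hline
$A\to B$ & image & $A$ & $A\times_BA$\\
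equivalence relation $R$ on $A$ & quotient & $A$ & $R$\\
$A,\ B$ & coproduct & $A,\ B$ & $A,\ B$\\
$A\rightarrowtail C\leftarrowtail B$ & union & $A,\ B$ & $A,\ B,\ A\cap B$\\
$A\leftarrowtail C\to B$ & pushout & $A,\ B$ & $A,\ B,\ C,\ C\times_BC$
\end{tabular}
\end{center}
All these weights are coherent. So the six doctrines are finitely bipresentable, as stated in \cite[Corollary 6.4.6]{DO}. The last one is extremal.

\begin{corollary}[Pretopoi are the largest finitary doctrine]
Let $\Phi$ be locally small with $\PEx$ finitely bipresentable. Then each $\Phi_l\cC$ is contained in the free pretopos on $\cC$. Consequently all small pretopoi, and all coherent functors between them, are $\Phi$-exact.
\end{corollary}

\begin{proof}
By Theorem \ref{thmB}, the objects of $\Phi_l\cC$ are coherent. A coherent presheaf is the quotient of a finite coproduct $\coprod yk_a$ by an equivalence relation, namely the image of a map from the finite coproduct $\coprod yk_r$. So it lies in the closure of the representables under the pretopos operations. The second claim follows from Lemma \ref{saturation}.
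\end{proof}

\subsection{Two doctrines of rank $\omega_1$}

Neither of the two requirements in Theorem \ref{thmB}(3) can be omitted.

\begin{example}[Reflexive coequalizers]\label{reflexive}
Let $\cK$ be the free lex category on the finite category consisting of a reflexive pair $E\rightrightarrows V$. Let $\Phi=\{\varphi\}$, where $\varphi$ is the coequalizer of $yE\rightrightarrows yV$. Presheaves on $\cK$ are functors from finite reflexive graphs to sets. Here $yV$ gives the vertices and $\varphi$ gives the connected components.

The object $yV\times_\varphi yV$ of $\Phi_l\cK$ gives the pairs of connected vertices. It is the union of the strictly increasing chain of subfunctors of pairs at distance at most $n$, so it is not finitely generated. By Theorems \ref{thmA} and \ref{thmB}, $\PEx$ is not finitely bi-accessible, and its bifiltered bicolimits are not all computed in $\Cat$. Since $\cK$ is countable and $\varphi$ has finite values, $\varphi$ is $\omega_1$-coherent. The rank is therefore $\omega_1$.
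\end{example}

\begin{remark}[A comparison with the literature]
The weight in Example \ref{reflexive} has finite values, is a finite colimit of representables, and is indexed by the free lex category on a finite category. So it contradicts \cite[Theorem 6.4.5]{DO} under the hypothesis used in the proof of that theorem. In \cite[6.4.1]{DO} the weights are also asked to be finite, in a sense which literally requires an essentially finite indexing category. But an essentially finite lex category is a preorder, so that reading would exclude the intended applications.
\end{remark}

\begin{example}[Supports of affine spaces]
Let $\cK$ be the lex category generated by an affine space $A$ over $\mathbb Q$, possibly empty. It is $\omega_1$-presented. Let $\Phi$ consist of the support of $yA$, that is, the coequalizer of $y(A\times A)\rightrightarrows yA$. This weight is coherent, so the rank is at most $\omega_1$. We show that it is not $\omega$.

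For each prime $p$, let $H_p$ be the fixed point functor from finite $\mathbb Z/p$-sets to finite sets. It is a lex functor between pretopoi. It is $\Phi$-exact, because a finite affine space over $\mathbb Q$ has at most one element and so is its own support.

Form the products over $p\geq n$, and then the colimits over $n$ in $\Cat$. This gives a functor $H$ between two pretopoi, which would be $\Phi$-exact if $U$ preserved bifiltered bicolimits. The family $A=(\mathbb F_p)_p$, with the translation actions, is an affine space over $\mathbb Q$ in the domain of $H$. Indeed, each rational affine combination is defined and equivariant for all large $p$. The support of $A$ is terminal, whereas $HA=(\emptyset)_p$ does not have terminal support. So $H$ is not $\Phi$-exact, and Theorem \ref{thmA} applies.
\end{example}

\subsection{Infinitary doctrines}

\begin{example}[$\kappa$-pretopoi]
Let $\kappa$ be regular, and let $\Phi$ consist of the weights for $\kappa$-small coproducts and for quotients of equivalence relations. These are $\kappa$-coherent weights on $\kappa$-presented categories. For $\lambda<\kappa$, a coproduct of $\lambda$ representables is not $\lambda$-generated. So the rank is exactly $\kappa$, and every infinite regular cardinal occurs as a rank.
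\end{example}

We end with the class singled out in \cite[Remark 6.4.7]{DO}. It is not locally small, but Theorem \ref{thmA} does not require this.

\begin{proposition}
Let $\Phi$ be the class of weights for filtered colimits. Then $\PEx$ is not $\lambda$-bi-accessible for any $\lambda$.
\end{proposition}

\begin{proof}
For $t<\lambda$, let $\cD_t$ be the lattice of subsets of the interval $[t,\lambda)$. It is $\Phi$-exact, being the category of subterminal objects of $\Set^{[t,\lambda)}$. Restriction makes these lattices into a $\lambda$-directed diagram in $\PEx$. Its colimit in $\Cat$ is the lattice of subsets of $\lambda$ modulo bounded subsets.

The chain of the intervals $[0,\alpha)$, for $\alpha<\lambda$, has the top element as its colimit in $\cD_0$. Each of its members is sent to the bottom element of the quotient, which differs from the top element. So the leg from $\cD_0$ is not $\Phi$-exact, and condition (3) of Theorem \ref{thmA} fails.
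\end{proof}

\end{document}
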